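# Quantized dc Josephson currents and critical loss rates of dissipative fermionic superfluids: Weak-link limit of multi-terminal junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $M$ fermionic superfluids joined by an arbitrary network of Josephson junctions, after two-body loss is switched on in one of them. Starting from the full pseudospin equations of dissipative BCS theory, we send the loss rate $\gamma$ and the tunneling amplitudes $V_{jl}$ to zero at fixed ratios and fixed $\gamma t$. We prove that the dc currents replace exactly the fraction $(m-1)/m$ of the lost particles, where the integer $m$ can only decrease in time. This holds for all $\gamma t$, even after the bias exceeds the pair-breaking threshold. Symmetric networks have a sharp transition at $\gamma_c=2\kappa MV$, with $\kappa=0.7246\ldots$. A triad with dominant $V_{31}$ has a single transition at $3\kappa(V_{12}+V_{23})$, while dominant $V_{23}$ gives two, at $6\kappa(V_{12}+V_{31})$ and $4\kappa V_{23}$. Suitable chains have at least $M-1$ transitions.

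## I. Introduction

Josephson junctions of ultracold Fermi gases give direct access to the relative phase of two superfluids [1,2]. In the collisionless regime, each superfluid is described by Anderson's pseudospins [3]. Their dynamics is integrable, and its Lax vector underlies the theory of interaction quenches [4,5].

Controlled two-body loss [6] makes these systems open. Yamamoto *et al.* [7] formulated a dissipative BCS theory and found that loss in one of two coupled superfluids drives a transition at which the dc current disappears. Related works treat a single superfluid with local losses [8,9].

Takemori and Yamamoto [10] recently considered three terminals, with loss in terminal 2. Their simulations show a two-step transition when the junction $V_{31}$ between the lossless terminals is weak, and a single transition when it is strong. For $V_{31}=0$ they estimated $\gamma_{c_1}=6V_{12}$ and $\gamma_{c_2}=6V_{23}$ from a washboard model. That model assumes constant order-parameter amplitudes and a Josephson relation. However, the dc currents are measured over times of order $1/\gamma$, during which the densities change by a finite fraction and the bias can break pairs. The transitions have therefore lacked a controlled derivation from the pseudospin equations.

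In this paper, we give such a derivation in the limit of weak links and weak loss. We classify the dynamical phases of every network and obtain their particle numbers in closed form. We then prove that both scenarios of Ref. [10] occur, determine their critical loss rates, and extend the two-step transition to $M-1$ steps. The classification also shows that the estimate $\gamma_{c_2}=6V_{23}$ is always too large.

Section II introduces the model, and Sec. III states the results and proves the classification. Section IV derives the critical loss rates, and Sec. V concludes. Three estimates are proved in the appendices.

## II. Model and methods

### A. Bloch equations for $M$ terminals

We use the equations of Refs. [7,10] on a general network. Each superfluid has pairing strength $U>0$ and a constant density of states on $|\epsilon|\le W/2$. We write $\langle\cdot\rangle=W^{-1}\int d\epsilon\,(\cdot)$. Terminal 2 is lossy, and $V_{jl}=V_{lj}\ge0$ with $V_{jj}=0$. The pseudospins obey

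$$\dot{\boldsymbol\sigma}_j=2(\mathrm{Re}\,\Delta_j',-\mathrm{Im}\,\Delta_j',\epsilon)\times\boldsymbol\sigma_j,\qquad \Delta'_j=U\psi_j+h_j,\tag{1}$$

$$\psi_j=|\psi_j|e^{i\theta_j}=-\langle\sigma_j^x-i\sigma_j^y\rangle,\qquad h_j=\frac{i\gamma}{2}\delta_{j2}\psi_j+\sum_lV_{jl}\psi_l .$$

All terminals start in the same half-filled BCS ground state. The density variable $z_j=2\langle\sigma^z_j\rangle=N_j/N_0-1$ satisfies

$$\dot z_j=4\,\mathrm{Im}(h_j^*\psi_j)=-2\gamma\delta_{j2}|\psi_j|^2-\sum_lJ_{jl},\qquad J_{jl}=4V_{jl}\,\mathrm{Im}(\psi_j^*\psi_l).\tag{2}$$

The *weak-link limit* is $\gamma\to0$ at fixed $U$, $W$, and

$$k_{jl}=2V_{jl}/\gamma,\qquad \tau=\gamma t .$$

Inequalities between $\gamma$ and $V_{jl}$ refer to these fixed ratios. The dc current $\mathcal J_{jl}(\tau)$ is the weak limit of $J_{jl}/\gamma$. It gives the average over any fixed window of $\gamma t$, which is the observable of Ref. [10]. The constants $C,c>0$ are independent of $\gamma$ and may change from line to line.

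### B. Excess energy of a single superfluid

Consider one configuration with $|\boldsymbol\sigma|\le1/2$ and $|z|\le z_0<1$, in the frame where $\psi\ge0$. The ground state with the same $z$ is $\boldsymbol\sigma_*=-\mathbf b/2E$, where $\mathbf b=(\Delta,0,\xi)$, $\xi=\epsilon-\mu$ and $E=|\mathbf b|$.

The gap and number equations are $\langle1/2E\rangle=1/U$ and $z=-\langle\xi/E\rangle$. Substitute $\xi=\Delta\sinh\nu'$. The band becomes $|\nu'-\nu|\le w$, with $w=W/U$ and $z=-\tanh\nu$, and

$$\frac\Delta U=a(z)=A\sqrt{1-z^2},\quad \mu=\chi z,\qquad A=\frac{w}{2\sinh w},\quad\chi=\frac W2\coth w.\tag{3}$$

The energy is $\mathcal E=2\langle\epsilon\sigma^z\rangle-U|\psi|^2$. Let $\mathcal E_*(z)$ be its ground-state value, and put $Q=\mathcal E-\mathcal E_*(z)$ and $\mathbf u=\boldsymbol\sigma-\boldsymbol\sigma_*$. With $d=U|\psi|$,

$$\mathcal E-\mu z=\big\langle\sqrt{\xi^2+d^2}+2d\sigma^x+2\xi\sigma^z\big\rangle+\Big[\frac{d^2}U-\big\langle\sqrt{\xi^2+d^2}\big\rangle\Big].$$

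The first term is nonnegative. The second is uniformly convex in $d^2$, with its minimum at $d=\Delta$. Hence $\mathcal E_*'=\mu$ and $Q\ge c(d-\Delta)^2$. Combining this with $2\langle\mathbf b\cdot\mathbf u\rangle=Q+(d-\Delta)^2/U$ and $|\boldsymbol\sigma|\le|\boldsymbol\sigma_*|$ gives

$$\mathbf b\cdot\mathbf u\ge E|\mathbf u|^2,\qquad\langle\mathbf b\cdot\mathbf u\rangle\le CQ.\tag{4}$$

In the laboratory frame, Eq. (1) yields $\dot{\mathcal E}=2\,\mathrm{Re}(h^*\dot\psi)$ and

$$\dot\psi=-2i\mu\psi+D-ihz,\qquad \dot Q=2\,\mathrm{Re}[h^*(\dot\psi+2i\mu\psi)]=2\,\mathrm{Re}(h^*D),\tag{5}$$

where $D=2i\langle(\xi+Uz/2)(\sigma^x-i\sigma^y)\rangle$ vanishes in the ground state.

By Eq. (4), $D$ and $|\psi|-a(z)$ are $O(\sqrt Q)$. The resulting bound $\dot Q\le C\gamma\sqrt Q$ would allow finite heating at $t\sim1/\gamma$. Dephasing gives a stronger bound on average, which is proved in Appendix A.

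**Lemma 1.** *There is a constant $c_0$, depending only on $z_0,U,W$, with the following property. For every $\delta>0$ there is a $T$ such that every solution with $h=0$, $|\boldsymbol\sigma|\le1/2$ and $|z|\le z_0$ satisfies*

$$\frac1T\int_0^T|D|\,dt\le c_0Q+\delta .$$

## III. Dynamical phases and transitions between them

### A. Quantization of the dc currents

**Theorem 1.** *Fix any network. In the weak-link limit, all $Q_j\to0$ uniformly on bounded intervals of $\tau$. Every sequence $\gamma\to0$ has a subsequence along which the dc currents exist and $z_j\to Z_j(\tau)$ locally uniformly.*

*For each such limit there are times $\tau_j\in[0,\infty]$, with $\tau_2=\infty$, that define a cluster $\mathcal C(\tau)=\{j:\tau_j>\tau\}$ of size $m(\tau)$, and the following statements hold.*

*(i) The densities are*

$$Z_j(\tau)=-\tanh\Big[2A^2\int_0^{\min(\tau,\tau_j)}\frac{d\tau'}{m(\tau')}\Big].\tag{6}$$

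*(ii) For almost every $\tau$, $\mathcal J_{jl}=0$ unless $j,l\in\mathcal C$, and*

$$\sum_l\mathcal J_{jl}=\frac{2a(Z_2)^2}{m}\qquad(j\in\mathcal C,\ j\ne2).\tag{7}$$

*The total dc current into terminal 2 is thus the fraction $(m-1)/m$ of the loss $2a(Z_2)^2$.*

*(iii) Every $S\subset\mathcal C\setminus\{2\}$ satisfies*

$$\gamma\,\frac{|S|}{m}\le2\sum_{j\in S,\ l\in\mathcal C\setminus S}V_{jl}.\tag{8}$$

*Proof.* As functions of $\tau$, the $z_j$ are uniformly Lipschitz and the products $\psi_j^*\psi_l$ are bounded. Along a subsequence, the former converge locally uniformly and the latter weakly. Fix $\tau_{\max}$ and choose $\tanh(2A^2\tau_{\max})<z_0<1$. We first work on an initial interval on which all $|Z_j|<z_0$.

Over a time $T$, each terminal stays within $C_T\gamma$ of the solution with $h=0$ and the same initial value. Equation (5) and Lemma 1 then give

$$Q_j(t+T)\le Q_j(t)+C\gamma T\,[c_0Q_j(t)+\delta+C_T\gamma],$$

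with $C$ independent of $T$. Iterating from $Q_j(0)=0$ yields

$$\limsup_{\gamma\to0}\ \sup Q_j\le\frac{\delta}{c_0}\,e^{Cc_0\tau_{\max}} .$$

Since $\delta$ is arbitrary, $Q_j\to0$. It follows that $|\psi_j|\to a(Z_j)$ and

$$\frac{d}{dt}(\psi_j^*\psi_l)=2i\chi(z_j-z_l)\,\psi_j^*\psi_l+o(1).$$

The left side tends to zero as a distribution in $\tau$. Therefore $\mathcal J_{jl}=0$ almost everywhere on $\{Z_j\ne Z_l\}$.

Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. Sum the limit of Eq. (2) over each group of terminals with equal density. If $m$ terminals have density $Z_2$, we obtain

$$\frac{dZ_j}{d\tau}=\begin{cases}-2a(Z_2)^2/m,&Z_j=Z_2,\\0,&Z_j\neq Z_2.\end{cases}$$

Thus $Z_j-Z_2$ starts at zero and never decreases, so it vanishes exactly up to some time $\tau_j$. Equations (6) and (7) follow. Equation (6) keeps $|Z_j|\le\tanh(2A^2\tau_{\max})$, so the argument extends to $\tau_{\max}$. Finally, sum Eq. (7) over $S$ and use $|\mathcal J_{jl}|\le2k_{jl}a(Z_2)^2$ to obtain Eq. (8). ∎

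Condition (8) is the analog of the cut conditions for coupled oscillators [11]. For the triad it gives

$$m=3\ \Rightarrow\ \gamma\le\min\{6(V_{12}+V_{31}),\,6(V_{23}+V_{31}),\,3(V_{12}+V_{23})\},$$

$$\mathcal C=\{2,j\}\ \Rightarrow\ \gamma\le4V_{2j}.$$

For $V_{31}=0$ and $V_{12}<V_{23}$, all dc currents therefore vanish once $\gamma>\max(6V_{12},4V_{23})$. This value is strictly below $6V_{23}$. The reason is that terminal 3 must supply one half of the loss, rather than one third, after terminal 1 has detached. With the parameters of Ref. [10], the bound is $0.164\Delta_0$, where $\Delta_0$ is the initial gap. The earlier estimate is $0.246\Delta_0$, and the simulated transition lies near $0.14\Delta_0$.

### B. Critical loss rates

We next determine which cluster the quench selects. Define

$$\kappa=\max_{\phi>0}\frac{1-\cos\phi}{\phi}=0.7246\ldots,$$

attained at $\phi_*=2.331\ldots$. This is the constant of the equal-area criterion for a suddenly loaded pendulum [12]. We write $m_0=m(0^+)$.

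**Theorem 2.** *The following statements hold for every limit in Theorem 1.*

*(a) Symmetric networks. Let $V_{2j}=V$ for all $j\neq2$, and let $\sum_{l\ne2}V_{jl}$ be the same for all $j\ne2$. Put*

$$\gamma_c=2\kappa MV .$$

*For all $\tau>0$, $m(\tau)=M$ if $\gamma<\gamma_c$, and $m(\tau)=1$ if $\gamma>\gamma_c$.*

*For the triad, every $\delta\in(0,1)$ admits an $r>0$ for which (b) and (c) hold.*

*(b) Single transition. Let $V_{12}+V_{23}\le rV_{31}$, and put*

$$\gamma_c=3\kappa(V_{12}+V_{23}).$$

*Then $m_0=3$ for $\gamma\le(1-\delta)\gamma_c$, and $m_0=1$ for $\gamma\ge(1+\delta)\gamma_c$.*

*(c) Two-step transition. Let $V_{12}+V_{31}\le rV_{23}$, and put*

$$\gamma_{c_1}=6\kappa(V_{12}+V_{31}),\qquad\gamma_{c_2}=4\kappa V_{23}.$$

*Then $m_0=3$ for $\gamma\le(1-\delta)\gamma_{c_1}$, $\mathcal C(0^+)=\{2,3\}$ for $(1+\delta)\gamma_{c_1}\le\gamma\le(1-\delta)\gamma_{c_2}$, and $m_0=1$ for $\gamma\ge(1+\delta)\gamma_{c_2}$.*

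*(d) Cascades. For every $M$ there is a chain for which $m_0$ takes the values $M,M-1,\dots,1$ on open intervals of increasing $\gamma$.*

Since $m$ never increases, $m_0=1$ means that all dc currents vanish for all $\tau$.

Part (a) covers two terminals, and the triad with $V_{12}=V_{23}$ and any $V_{31}$. In physical units, each junction into terminal 2 carries

$$J^{\rm dc}_{j2}=\frac{2\gamma A^2}{M}\,\mathrm{sech}^2\frac{2A^2\gamma t}{M}$$

below $\gamma_c$, and no dc current above it. The transition is discontinuous, and its location does not depend on the observation window.

For two terminals with $V=0.02\Delta_0$, part (a) gives $\gamma_c=0.058\Delta_0$. This is consistent with the locked motion at $0.03\Delta_0$ and the running motion at $0.06\Delta_0$ reported in Ref. [7].

The junctions simulated in Ref. [10] are of comparable strength, so the comparison with (b) and (c) is only indicative:

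| Transition | Theorem 2 | Simulation in Ref. [10] |
|---|---|---|
| Strong $V_{31}$ | $0.133\Delta_0$ | $(0.13\text{–}0.14)\Delta_0$ |
| Weak $V_{31}$, first step | $0.109\Delta_0$ | $(0.10\text{–}0.12)\Delta_0$ |
| Weak $V_{31}$, second step | $0.119\Delta_0$ | about $0.14\Delta_0$ |

## IV. Analysis based on a reduced model

In this section we prove Theorem 2. Locking is decided by energies of order $\gamma$, so we need a rate for the convergence $Q_j\to0$.

### A. Reduction to phases and densities

From now on let $Q=\sum_jQ_j$ and $a_j=a(z_j)$. Appendix B proves the following.

**Lemma 2.** *Fix $\tau_{\max}$. There is an $\omega_0>0$ such that, for small $\gamma$ and $\gamma t\le\tau_{\max}$,*

$$Q\le C(\gamma\omega+\gamma^2)$$

*as long as all $|z_j-z_l|\le\omega\le\omega_0$. Moreover, there are phases $\vartheta_j=\theta_j+O(\sqrt Q)$ such that*

$$\dot z_j=2\frac{\partial\mathcal H}{\partial\vartheta_j}-2\gamma\delta_{j2}a_j^2+O(\gamma\sqrt Q),\qquad\dot\vartheta_j=-2\frac{\partial\mathcal H}{\partial z_j}+O(Q+\gamma^2),\tag{9}$$

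$$\mathcal H=\frac\chi2\sum_jz_j^2-\gamma\sum_{j<l}k_{jl}a_ja_l\cos(\vartheta_j-\vartheta_l).$$

Since $|z_j|\le C\tau$, the lemma gives $Q=O(\gamma)$ on a fixed interval $\tau\le\tau_0$. Put $\Omega_0^2=4\chi A^2\gamma$, $s=\Omega_0t$, $p_j=-2\chi z_j/\Omega_0$ and $r_j=a_j/A$. With primes denoting $d/ds$,

$$\vartheta_j'=p_j+O(\sqrt\gamma),\qquad p_j'=\delta_{j2}r_j^2-\sum_lk_{jl}r_jr_l\sin(\vartheta_j-\vartheta_l)+O(\sqrt\gamma).\tag{10}$$

On bounded intervals of $s$, the solution converges to that of the washboard model

$$\vartheta_j''=\delta_{j2}-\sum_lk_{jl}\sin(\vartheta_j-\vartheta_l),\qquad\vartheta_j(0)=\vartheta_j'(0)=0.\tag{11}$$

### B. Persistence of a cluster

Finite $\tau$ corresponds to $s\sim\gamma^{-1/2}$, so convergence on bounded intervals is not enough. For a set $\mathcal C\ni2$, let a bar denote the mean over $\mathcal C$, and define

$$\mathcal U_{\mathcal C}=\sum_{j<l\in\mathcal C}k_{jl}[1-\cos(\vartheta_j-\vartheta_l)]-(\vartheta_2-\bar\vartheta),\qquad H_{\mathcal C}=\frac12\sum_{j\in\mathcal C}(p_j-\bar p)^2+\mathcal U_{\mathcal C}.$$

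A *well of level $e$* is a bounded component of $\{\mathcal U_{\mathcal C}<e\}$ in the space of real relative phases. We call $\mathcal C$ *captured* if the solution of Eq. (11) has two properties:

1. The velocities outside $\mathcal C$ are bounded.
2. The relative phases of $\mathcal C$ eventually remain in a well of some level $e>\limsup_{s\to\infty}H_{\mathcal C}$.

The second property is automatic for $\mathcal C=\{2\}$. By energy conservation, the whole network is captured if the origin lies in a well of positive level.

**Lemma 3.** *If $\mathcal C$ is captured, then $\mathcal C(\tau)=\mathcal C$ on an interval $0<\tau<\tau_0$. Capture persists under small changes of all $k_{jl}$, including those equal to zero.*

*Proof.* For $j\in\mathcal C$ and $l\notin\mathcal C$, put $\Theta=\vartheta_j-\vartheta_l$ and $v=p_j-p_l$. Suppose that $v\ge s/(2M)$ for all such pairs. For each pair, subtract $k_{jl}r_jr_l\cos\Theta/v$ from $p_j$ and $k_{jl}r_jr_l\sin\Theta/v^2$ from $\vartheta_j$. Add the same quantities to $p_l$ and $\vartheta_l$.

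Let $K=1+\sum k_{jl}$, so that $|v'|\le CK$, and let $k_c$ be the total coupling across the boundary of $\mathcal C$. Differentiation shows that the new variables obey Eq. (10) with the boundary junctions deleted, up to the additional errors

$$O(k_cK/s^3)\ \text{ in }\vartheta',\qquad O(k_cK/s^2)\ \text{ in }p'.\tag{12}$$

The constants in Eq. (12) depend only on $M$.

In the new variables, consider two energies. The first is $H_{\mathcal C}$ with $\mathcal U_{\mathcal C}$ multiplied by $r_2^2=1-O(\tau^2)$. The second is the kinetic plus Josephson energy of the complement.

While both are bounded and the phases are in the well, we have $r_j=r_2+O(\sqrt\gamma)$ in $\mathcal C$ and $r_l=1+O(\gamma)$ outside. Also $r_2'=O(\sqrt\gamma)$. Both energies therefore change at a rate $O(s^{-2}+\sqrt\gamma)$. Between $s=s_1$ and $\tau=\tau_0$, they change by $O(1/s_1+\tau_0)$.

Conversely, bounds on these energies give $v\ge2s/(3M)$ for large $s$ and small $\tau_0$, because $\sum_jp_j'=r_2^2+O(\sqrt\gamma)$.

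Choose $s_1$ large, $\tau_0$ small, and then $\gamma$ small. The assumed bounds hold with a margin at $s_1$, and the two estimates prevent any of them from failing before $\tau_0$. Hence $Z_j=Z_2<0$ in $\mathcal C$ and $Z_l=0$ outside.

For $\gamma=0$ the argument has no upper time limit. It uses only bounds that hold with a margin at $s_1$, so it also applies to nearby couplings. ∎

### C. Symmetric networks

The pendulum $\phi''=F-G\sin\phi$, started at rest at $\phi=0$, satisfies

$$\tfrac12\phi'^2=F\phi-G(1-\cos\phi).$$

If $F<\kappa G$, the origin lies in a well of positive level inside $|\phi|<\phi_*$. If $F>\kappa G$, then $\phi'\sim Fs$, and integration by parts shows that $\int\sin\phi\,ds$ is bounded.

Under the assumptions of part (a), uniqueness for Eq. (1) makes all lossless terminals identical. The difference $\phi=\vartheta_2-\vartheta_1$ in Eq. (11) is a pendulum with $F=1$ and $G=Mk$, where $k=2V/\gamma$. For $\gamma>\gamma_c$, the velocity $p_1=k\int\sin\phi\,ds$ is bounded, so $\{2\}$ is captured. Lemma 3 and the monotonicity of $m$ give $m\equiv1$.

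For $\gamma<\gamma_c$ we must exclude unlocking at later times. Let bars denote means over all terminals. Put $y_j=z_j-\bar z$, $P=a(\bar z)^2$ and $P_z=-2A^2\bar z$. The total particle number decreases, so $P_z\ge0$.

Assume for now that $|\phi|\le\phi_*$ and $|y_j|\le C_1\sqrt\gamma$. Lemma 2 then gives $Q=O(\gamma^{3/2})$. Define

$$\mathcal F=\mathcal H-\frac{M\chi}2\bar z^2+\gamma P\Big(\sum_{j<l}k_{jl}-\vartheta_2+\bar\vartheta\Big)=\frac\chi2\sum_jy_j^2+\gamma P\,\mathcal U+O(\gamma^{3/2}),$$

where $\mathcal U=(M-1)[k(1-\cos\phi)-\phi/M]$.

Since $\partial_z\mathcal F=O(\sqrt\gamma)$ and $\partial_\vartheta\mathcal F=O(\gamma)$, the errors in Eq. (9) contribute $O(\gamma^{9/4})$ to $\dot{\mathcal F}$. Without these errors, $\dot{\mathcal H}=\gamma a_2^2\dot\vartheta_2$ and $\dot{\bar z}=-2\gamma a_2^2/M$, so that

$$\dot{\mathcal F}=\gamma(a_2^2-P)(\dot\vartheta_2+2\chi\bar z)+\gamma P(\dot{\bar\vartheta}+2\chi\bar z)+\gamma\dot P\Big(\sum_{j<l}k_{jl}-\vartheta_2+\bar\vartheta\Big).$$

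Here $\dot P=-2\gamma PP_z/M+O(\gamma^{3/2})$. Up to $O(\gamma^{5/2})$, the first term is $-2\gamma\chi P_zy_2^2$ and the second is $-\gamma\dot P\sum_{j<l}k_{jl}\cos(\vartheta_j-\vartheta_l)$. The second and third terms thus combine to $\gamma\dot P\,\mathcal U$, and

$$\frac d{dt}\frac{\mathcal F}{P}=-\frac{2\gamma\chi P_z}{P}\Big[y_2^2-\frac1{2M}\sum_jy_j^2\Big]+O(\gamma^{9/4}).$$

Symmetry gives $\sum_jy_j^2=My_2^2/(M-1)$, so the bracket is nonnegative. Consequently

$$\frac{\chi}{2\gamma P}\sum_jy_j^2+\mathcal U\le O(\gamma^{1/4})\qquad(\tau\le\tau_{\max}).$$

Because $\mathcal U(\pm\phi_*)>0$, neither assumed bound can fail if $C_1$ is large and $\gamma$ is small. All $Z_j$ therefore coincide up to the arbitrary time $\tau_{\max}$. This proves (a).

### D. Triads with a dominant junction, and chains

Let the dominant junction, of strength $k$, join terminals $n$ and 3. Thus $n=1$ in (b) and $n=2$ in (c). Let $k_w\le rk$ be the sum of the other two couplings.

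Put $\mathcal C_1=\{2\}$, $\mathcal C_2=\{2,3\}$, $F=1/|\mathcal C_n|$ and $G=3k_w/2$. Let $x=\vartheta_n-\vartheta_3$, and let $\Theta$ be the mean phase of $\mathcal C_n$ minus that of its complement. Equation (11) becomes

$$\Theta''=F-G\sin\Theta+O(k_w|x|),\qquad x''=-2k\sin x+\delta_{n2}+g\sin\Theta+O(k_w|x|),\tag{13}$$

where $g$ is a constant with $|g|\le k_w$. The equality $F=\kappa G$ is $\gamma=\gamma_c$ in (b), and $\gamma=\gamma_{c_1}$ in (c).

Suppose first that $F\le(1-\delta)\kappa G$. Then $k_w$ is bounded below, and the potential of the whole triad is

$$\mathcal U=k(1-\cos x)+k_w(1-\cos\Theta)-\tfrac23F\Theta+O(k_w|x|).$$

Consider the rectangle $|\Theta|\le\phi_*$, $|x|\le x_0$. On $|\Theta|=\phi_*$ we have $\mathcal U\ge k_w(\delta\kappa\phi_*-Cx_0)$. On $|x|=x_0$ we have $\mathcal U\ge k(1-\cos x_0)-Ck_w$. Both bounds are positive if first $x_0$ and then $r$ is small. The whole triad is therefore captured.

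On the other side of the threshold, the running phase sweeps through resonance with the dominant junction. Appendix C shows that this does not unlock it.

**Lemma 4.** *There is a $k_0(\delta)$ such that $\mathcal C_n$ is captured whenever $F\ge(1+\delta)\kappa G$ and $k\ge k_0$.*

We may take $k_0>1/[2\kappa(1-\delta)]$, so that $k\ge k_0$ implies $\gamma<(1-\delta)\gamma_{c_2}$ in (c). It remains to treat $k\le k_0$, where $k_w\le rk_0$ is small.

In (b), $k_w<1/2$ forces $m=1$, by Eq. (8) with $S=\mathcal C\setminus\{2\}$.

In (c), setting $k_w=0$ leaves a two-terminal pendulum and an isolated terminal. The set $\{2,3\}$ is then captured for $k>1/(2\kappa)$, and $\{2\}$ is captured for $k<1/(2\kappa)$. By Lemma 3 and compactness, this remains true for uniformly small $k_w$ on the two closed ranges of $k$ in question. This proves (b) and (c).

For (d), start with terminal 2 alone and use induction. Suppose that a chain has loss rates $\gamma_1>\dots>\gamma_{M-1}$ such that its first $i$ terminals are captured at $\gamma_i$. Attach one more terminal to its end. By Lemma 3, a sufficiently weak new junction preserves these finitely many captures.

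Now choose $\gamma_M$ so small that all couplings $k_{jl}$ of the chain are large. The potential of the whole chain is then positive on a small sphere around the origin, so the whole chain is captured. Lemma 3 extends each $\gamma_i$ to an open interval. This completes the proof of Theorem 2. ∎

## V. Conclusions

In the weak-link limit, the dynamical phases of a Josephson network with one lossy terminal are labeled by a cluster whose members share the loss equally. We have derived this rule from the pseudospin equations for all networks and all $\gamma t$. We have also located the transitions of symmetric networks and of triads with a dominant junction, and shown that the number of steps can grow with the number of terminals.

The results concern the mean-field theory of Refs. [7,10]. They do not include the additional quasiparticle terms produced by local losses [8,9]. Parts (b)–(d) of Theorem 2 determine the cluster on an initial interval of $\gamma t$, and do not exclude later detachments when $m_0>1$. For unequal junctions of comparable strength, Theorem 1 applies, but the exact transition points remain open.

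## Appendix A: Proof of the dephasing estimate

We use the Lax vector of the BCS model [4,5],

$$\mathbf L(\lambda)=\Big\langle\frac{\boldsymbol\sigma}{\lambda-\epsilon}\Big\rangle-\frac{\hat{\mathbf z}}U .$$

With $\mathbf h=(\mathrm{Re}\,h,-\mathrm{Im}\,h,0)$, Eq. (1) gives

$$\dot{\mathbf L}=2(\mathrm{Re}\,\Delta',-\mathrm{Im}\,\Delta',\lambda)\times\mathbf L+\frac2U\,\mathbf h\times\hat{\mathbf z}.\tag{A1}$$

In the frame $\psi\ge0$, the gap equation implies $\mathbf L=-f\,\mathbf b+\boldsymbol\ell$, where

$$\mathbf b(\lambda)=(\Delta,0,\lambda-\mu),\qquad f=\Big\langle\frac1{2E(\lambda-\epsilon)}\Big\rangle,\qquad\boldsymbol\ell=\Big\langle\frac{\mathbf u}{\lambda-\epsilon}\Big\rangle .$$

Since $\langle u^z\rangle=0$, Eq. (4) gives, at a fixed distance from the band,

$$\mathbf b(\lambda)\cdot\boldsymbol\ell(\lambda)=\Big\langle\frac{\mathbf b(\epsilon)\cdot\mathbf u}{\lambda-\epsilon}\Big\rangle=O(Q).\tag{A2}$$

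In the rest of this appendix we treat one superfluid with $h=0$. Averaging by invariant measures follows the approach of Ref. [13]. Step 3 is similar in spirit to Kotani theory [14], but uses no result from it.

**1. Reduction to stationary states.** The configurations with $|\boldsymbol\sigma|\le1/2$ and $|z|\le z_0$ form a compact metrizable space in the weak $L^2$ topology. The functions $z$, $Q$ and $|D|$ are continuous on it.

The flow is also continuous. Indeed, $\boldsymbol\sigma(t)=\mathsf O(\epsilon,t)\boldsymbol\sigma(0)$, where the rotation $\mathsf O$ is determined by the history of $\psi$. For weakly convergent initial data,

$$|\psi_n(t)-\psi(t)|\le|\langle\mathsf O\,[\boldsymbol\sigma_n(0)-\boldsymbol\sigma(0)]\rangle|+C\int_0^t|\psi_n-\psi|\,dt'.$$

Gronwall's inequality gives $\psi_n\to\psi$, and hence $\mathsf O_n\to\mathsf O$ uniformly.

If Lemma 1 failed, time averages over longer and longer orbits would produce an invariant probability measure with $\mathbb E(|D|-c_0Q)\ge\delta$. By ergodic decomposition, it suffices to prove $\mathbb E|D|\le c_0Q$ for every ergodic measure. For such a measure, $z$ and $Q$ are constant. Since $D$ is bounded, we may assume that $Q$ is small, so that $|\psi|\ge c$.

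**2. A bound for each configuration.** The boundary values on the band are $\mathbf L_\pm=\mathbf R\mp i\pi\boldsymbol\sigma/W$, with $\mathbf R$ real. Define

$$\mathbf X=\mathbf R\times\boldsymbol\sigma,\qquad B=\{\epsilon:\mathbf X\ne0\},\qquad Y=|\langle\mathbf u\rangle|+|\langle\epsilon\mathbf u\rangle| .$$

Note that $|D|\le CY$. We claim that

$$Y\le C\eta,\qquad\eta=Q+\sqrt{|B|\,Q}.\tag{A3}$$

The function $f$ is the Cauchy transform of a density that is bounded below. Hence $|f|\ge c$ on bounded sets: use $\mathrm{Im}f$ when $\mathrm{Re}\,\lambda$ lies in the band, and $\mathrm{Re}f$ otherwise. Thus $\mathbf G=\mathbf b\times\boldsymbol\ell/f$ is analytic off the band, has $L^2$ boundary values, and is $O(\lambda)$ at infinity. Expanding $\mathbf L_+\times\mathbf L_-$ gives

$$\mathbf G_+-\mathbf G_-=\frac{\mathbf L_+\times\mathbf L_--\boldsymbol\ell_+\times\boldsymbol\ell_-}{|f_+|^2},\qquad\mathbf L_+\times\mathbf L_-=\frac{2\pi i}W\mathbf X.$$

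Since $\mathbf X=-(\mathrm{Re}f_+)\,\mathbf b\times\mathbf u+(\mathrm{Re}\,\boldsymbol\ell_+)\times\boldsymbol\sigma$, we have

$$|\mathbf X|/|f_+|\le C\,1_B\,(|\mathbf u|+|\boldsymbol\ell_+|).$$

The Hilbert transform is bounded on $L^2$, so $\langle|\boldsymbol\ell_\pm|^2\rangle\le CQ$. The jump of $\mathbf G$ therefore has $L^1$ norm $O(\eta)$. By Cauchy's formula, $\mathbf G$ is an affine function of $\lambda$ plus $O(\eta)$ away from the band.

The component $G^z=\Delta\ell^y/f$ has no affine part, because $\langle u^y\rangle=0$. The component

$$G^y=[(\lambda-\mu)\ell^x-\Delta\ell^z]/f$$

equals $\pm i\,\mathbf b\cdot\boldsymbol\ell/f=O(Q)$ at the two points $\lambda=\mu\pm i\Delta$. Its affine part is thus $O(\eta)$.

On a large circle, $\ell^y$ and $(\lambda-\mu)\ell^x-\Delta\ell^z$ are consequently $O(\eta)$. So is $\Delta\ell^x+(\lambda-\mu)\ell^z$, by Eq. (A2). Hence $\boldsymbol\ell=O(\eta)$ on that circle, and its Laurent coefficients give Eq. (A3).

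**3. The mean polarization vanishes on $B$.** By Eq. (A1), $\mathbf R(\epsilon)$ undergoes the same rotation as $\boldsymbol\sigma(\epsilon)$. Thus $|\mathbf X(\epsilon)|$ is conserved, and ergodicity makes $B$ a fixed set.

On $B$, put $\mathbf e_1=\mathbf X/|\mathbf X|$ and $\mathbf e_2=\boldsymbol\sigma\times\mathbf e_1$. Set both to zero elsewhere. They rotate with $\boldsymbol\sigma$, so

$$\frac d{dt}[\mathbf e_1(\epsilon)\cdot\mathbf e_2(\epsilon')]=2(\epsilon-\epsilon')\,\hat{\mathbf z}\cdot[\mathbf e_1(\epsilon)\times\mathbf e_2(\epsilon')].$$

Stationarity gives $\mathbb E\,\hat{\mathbf z}\cdot[\mathbf e_1(\epsilon)\times\mathbf e_2(\epsilon')]=0$ for almost all pairs. Translations are continuous in $L^2$, so the identity extends to $\epsilon'=\epsilon$ almost everywhere. Since $\mathbf e_1\times\mathbf e_2=\boldsymbol\sigma$ on $B$,

$$\mathbb E\,\sigma^z(\epsilon)=0\quad\text{for almost every }\epsilon\in B.\tag{A4}$$

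**4. The set $B$ is small.** Let $\bar Y^2=\mathbb EY^2$ and $q(\epsilon)=\mathbb E|\mathbf u(\epsilon)|^2$, so that $\langle q\rangle\le CQ$. In the frame $\psi\ge0$, stationarity of $\sigma^y$ gives

$$\mathbb E[(\epsilon+\dot\theta/2)\,\sigma^x]=\mathbb E[U|\psi|\,\sigma^z].$$

Both $\dot\theta/2+\mu=\mathrm{Im}(D/\psi)/2$ and $U|\psi|-\Delta$ are $O(Y)$. Put $\bar\mu=-\mathbb E\dot\theta/2$. Using Eq. (A4) and bounding the two covariances, we find

$$|\epsilon-\bar\mu|\,|\mathbb E\sigma^x|\le C\bar Y\sqrt{q(\epsilon)}\qquad(\epsilon\in B).$$

Since $|\sigma_*^x|\ge c$, almost every point of $B$ satisfies $q\ge c$ or $|\epsilon-\bar\mu|\le C\bar Y\sqrt q$. For every $d>0$, Markov's inequality then gives

$$|B|\le2d+CQ+C\bar Y^2Q/d^2 .$$

If $\bar Y=0$ there is nothing to prove. Otherwise choose $d=(\bar Y^2Q)^{1/3}$. Equation (A3) becomes

$$\bar Y\le C\big(Q+\bar Y^{1/3}Q^{2/3}\big).$$

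Hence $\bar Y\le CQ$, which proves Lemma 1. ∎

## Appendix B: Proof of the reduction

By Theorem 1, $Q$ is small and all $|z_j|\le z_0<1$. We treat one terminal in the frame $\psi\ge0$, where $h=h_r+ih_i$. Its field is $\mathbf b+(\alpha,-h_i,\beta)$, with

$$\alpha=U|\psi|-\Delta+h_r,\qquad\beta=\mu+\dot\theta/2 .$$

Both quantities are $O(\sqrt Q+\gamma)$.

**1. The phase equation.** Evaluate the $y$ component of Eq. (A1), in this frame, at $\lambda=\mu+i\Delta$. There $(\mathbf b\times\boldsymbol\ell)^y=i\,\mathbf b\cdot\boldsymbol\ell=O(Q)$. With $\zeta=\ell^y/(2\Delta f)=O(\sqrt Q)$, we obtain

$$\beta-i\alpha=-\frac{h_r}{U\Delta f}-\dot\zeta+O(Q+\gamma^2).\tag{B1}$$

The time dependence of $\lambda$, $\Delta$ and $f$ contributes $O(\gamma\sqrt Q)$ and is included in the error.

An antiderivative of $1/[E(i\Delta-\xi)]$ is $(\xi+i\Delta)/(i\Delta E)$. Inserting the band edges gives

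$$\frac1{U\Delta f}=2A(i\cosh w-\sinh\nu).$$

The real part is $-2a_z$, where $a_z=da/dz$. Therefore

$$\beta=2a_zh_r-\mathrm{Re}\,\dot\zeta+O(Q+\gamma^2).\tag{B2}$$

Set $\vartheta=\theta+2\,\mathrm{Re}\,\zeta$. Then $\dot\vartheta=-2\mu+4a_zh_r+O(Q+\gamma^2)$. Together with Eq. (2), this is Eq. (9).

**2. The energy balance.** Put $\delta\psi=|\psi|-a(z)$. Equation (5) and $\dot z=-4h_i|\psi|$ give $\dot Q_j=2h_r\,d|\psi|/dt-\dot z\beta$. By Eq. (B2), the terms containing $a_z$ cancel, leaving

$$\dot Q_j=\frac d{dt}\big(2h_r\delta\psi+\dot z\,\mathrm{Re}\,\zeta\big)-2\dot h_r\delta\psi-\ddot z\,\mathrm{Re}\,\zeta+O(\gamma Q+\gamma^3).\tag{B3}$$

Let $v=(\xi u^x-\Delta u^z)/E$. For a pair $g=(g_1,g_2)$ of bounded functions, define $\Lambda_g=\langle g_1v+g_2u^y\rangle$. Both $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$ have this form. By Eq. (4), so does $\delta\psi$, up to $O(Q)$.

The amplitudes $|\psi_l|$ change at a rate $O(\sqrt Q+\gamma)$. For $\Theta=\pm(\theta_j-\theta_l)$ we have

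$$\dot\Theta=\varpi+O(\sqrt Q+\gamma),\qquad\varpi=\mp2\chi(z_j-z_l).$$

Up to $O(\gamma Q+\gamma^3)$, the two middle terms of Eq. (B3) are thus a finite sum of terms

$$\gamma\varpi\,e^{i\Theta}\Lambda_g,\tag{B4}$$

where $g$ depends smoothly on the densities.

**3. Removal of the oscillating terms.** Up to errors $O(Q+\gamma)$ in $L^1$, Eq. (1) reads

$$\dot v=-2Eu^y,\qquad\dot u^y=2Ev-(\Delta\beta-\xi\alpha)/E .$$

To the same accuracy, Eq. (B1) gives $\beta=-\mathrm{Re}\,\dot\zeta$ and $\alpha=\mathrm{Im}\,\dot\zeta$. Solving for $u^y$ and $v$ expresses both as time derivatives. Hence there is a bounded operator $\mathsf K(z)$ on $L^\infty\times L^\infty$, smooth in $z$, such that

$$\Lambda_g=\frac d{dt}\Lambda_{\mathsf Kg}+O(Q+\gamma).$$

For small $\omega_0$, the Neumann series defines $\tilde g=(1+i\varpi\mathsf K)^{-1}g$, and

$$e^{i\Theta}\Lambda_g=\frac d{dt}\big(e^{i\Theta}\Lambda_{\mathsf K\tilde g}\big)+O(Q+\gamma).$$

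Insert this in Eq. (B4) and use $\dot\varpi=O(\gamma)$. Integrating Eq. (B3) and summing over terminals gives

$$Q(t)\le C\gamma\sqrt{Q(t)}+C\gamma\int_0^tQ\,dt'+C(\gamma^2\omega+\gamma^3)\,t.$$

Gronwall's inequality completes the proof of Lemma 2. ∎

## Appendix C: Passage through the resonance of the dominant junction

We prove Lemma 4 by the standard separation of resonant and nonresonant times [15]. The coupling $k_w$ lies in a compact interval, and all constants below are uniform on it. Put

$$\Omega=\sqrt{2k},\qquad\rho^2=x'^2+2\Omega^2(1-\cos x),$$

and let $\hat\rho$ be the running maximum of $\rho$. Fix a large number $N$.

**1. Times $s\le N\Omega$.** Assume for now that $\rho^3\le\Omega$. Then $|x|\le C\rho/\Omega$ is small. On bounded intervals, $\Theta$ converges to the running pendulum as $\Omega\to\infty$.

By Eq. (13), the quantity $y=\Theta'-G\cos\Theta/\Theta'$ satisfies

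$$y'=F+O(\Theta'^{-2}+|x|).$$

Hence there is a fixed time $s_0$ after which $y'\ge0.95F$, $|\Theta'-y|\le1$ and $\Theta'\ge0.9Fs$.

The amplitude $\varphi=x'+i\Omega x$ satisfies $|\varphi|\le C\rho$. It obeys $\varphi'=i\Omega\varphi+O(1)$, because $\Omega^2|x-\sin x|\le C\rho^3/\Omega$. Therefore

$$\frac d{ds}\frac{\varphi\,e^{\pm i\Theta}}{i(\Omega\pm\Theta')}=\varphi\,e^{\pm i\Theta}+O\Big(\frac1{|\Omega\pm\Theta'|}+\frac{\rho}{|\Omega\pm\Theta'|^2}\Big).$$

The times with $s\le s_0$ or $|y-\Omega|\le2$ form two intervals of bounded length. We bound the integrand directly there, and use the last identity elsewhere. This gives

$$\Big|\int_0^sx'\sin\Theta\,ds'\Big|\le C_N(\hat\rho+\ln\Omega).$$

Since $(\rho^2)'=2x'[\delta_{n2}+g\sin\Theta+O(|x|)]$, it follows that

$$\hat\rho^2\le C_N(\hat\rho+\ln\Omega)+\frac C\Omega\int_0^s\hat\rho^2\,ds'.$$

Gronwall's inequality yields $\rho^2\le C_N\ln\Omega$. For large $\Omega$, this confirms the assumption $\rho^3\le\Omega$.

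**2. Times $s\ge N\Omega$.** Use the transformed variables from the proof of Lemma 3, marked by tildes. Here $k_c=O(1)$ and $K=O(\Omega^2)$. Define

$$\tilde\rho^2=(\tilde p_n-\tilde p_3)^2+2\Omega^2(1-\cos\tilde x)-2\delta_{n2}\tilde x+1 .$$

While the velocities across the boundary of $\mathcal C_n$ exceed $s/6$ and $|\tilde x|\le\pi$, Eq. (12) gives

$$|\tilde\rho'|\le C(\Omega^2/s^2+\Omega^3/s^3).$$

The total change of $\tilde\rho$ is thus at most $C\Omega/N$, with $C$ independent of $N$. The same bound holds for the change of $\Theta'-Fs$.

Choose first $N$ and then $\Omega$ large. Then $\tilde\rho\le\Omega/2$, whereas reaching $|\tilde x|=\pi$ requires $\tilde\rho^2\ge4\Omega^2-2\pi$. The boundary velocities are at least $0.9Fs-C\Omega/N>s/3$. Both assumptions therefore hold for all later times.

The dominant junction remains in its well with an energy margin. By Eq. (12), the velocities outside $\mathcal C_n$ stay bounded. Thus $\mathcal C_n$ is captured. ∎
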